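\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{probl}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Generic relations and qubit chains]{Generic relations on a line\\ and frustration-free qubit chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum form of Shearer's bound says that a chain of $n$-level systems, with a projector of rank $r$ on every $k$ consecutive sites, is frustration-free if $r\le n^k(k-1)^{k-1}/k^k$. Shearer's bound is known to be sharp when the local dimension may be chosen large. We show that on a chain it is exactly sharp in every fixed local dimension, in particular for qubits, once $k$ is large enough. Below the threshold, generic relations are strongly free and the ground state degeneracy is given by the independence polynomial. For every integer $r$ above the threshold, long generic chains are frustrated. For arbitrary $k$, we obtain the degeneracy for all but the last $n-1$ ranks below the threshold.
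\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V$ is a vector space of dimension $n\ge2$ over an infinite field $K$, and $k\ge2$ and $1\le r\le n^k$ are integers. A \emph{chain} on $N$ sites is given by $r$-dimensional subspaces $R_1,\dots,R_{N-k+1}$ of $V^{\otimes k}$, one for each window of $k$ consecutive sites. It defines the space
$$
A_N=V^{\otimes N}\Big/\sum_i V^{\otimes(i-1)}\otimes R_i\otimes V^{\otimes(N-k-i+1)} .
$$
Let $h_N$ be the least possible dimension of $A_N$. This is its dimension for generic $R_1,R_2,\dots$.

These spaces are the components of a $\mathbb Z$-algebra with $n$ generators and $r$ relations of degree $k$ at each vertex. For $K=\mathbb C$, the dimension of $A_N$ is also that of the kernel of the Hamiltonian $H=\sum_iP_i$, where $P_i$ is the orthogonal projector onto $R_i$ acting on the $i$th window. The chain is called \emph{frustration-free} if this kernel is nonzero. Deciding whether it is so is the quantum satisfiability problem on a line.

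Define numbers $a_N$ and $r_*$ by
$$
\sum_{N\ge0}a_Nz^N=\frac1{1-nz+rz^k},\qquad r_*=n^k\,\frac{(k-1)^{k-1}}{k^k}.
$$
Thus
$$
a_N=\sum_{0\le j\le N/k}(-r)^j\binom{N-(k-1)j}{j}n^{N-kj},
$$
and $a_N/n^N$ is the independence polynomial of the overlap graph of the windows, evaluated at $-r/n^k$. If $r\le r_*$, then $h_N\ge a_N>0$ for all $N$. This is a case of the quantum version of Shearer's bound~\cite{sh}, proved by Sattath, Morampudi, Laumann and Moessner~\cite{smlm} as a sharpening of the quantum local lemma~\cite{aks}. For graded algebras, it is the inequality of Golod and Shafarevich~\cite{gs}.

\begin{probl}\label{probl}
Is this bound sharp in a given local dimension $n$? That is, does one have $h_N=a_N$ for all $N$ if $r\le r_*$, and $h_N=0$ for large $N$ if $r>r_*$?
\end{probl}

The case $k=2$ was studied by Movassagh, Farhi, Goldstone, Nagaj, Osborne and Shor~\cite{mov}, and on trees by Coudron and Movassagh~\cite{cm}. The tightness of Shearer's bound for generic projectors was conjectured in~\cite{smlm}. He, Li, Sun and Zhang~\cite{hlsz} proved it for every interaction graph, but with local dimensions that are chosen large in terms of the graph and the relative ranks. This leaves open the case of qubits, $n=2$. I know of no earlier solution of Problem~\ref{probl} for a fixed $n$ and unbounded $k$.

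\begin{theorem}[Theorems~\ref{below} and~\ref{above}]\label{main}
For every $n\ge2$ there is $k_0(n)$ such that the following holds for all $k\ge k_0(n)$.

(a) If $r\le r_*$, then $h_N=a_N$ for all $N$.

(b) If $r>r_*$, then $h_N=0$ for all sufficiently large $N$.
\end{theorem}

There is no error term here, although $r_*$ grows exponentially with $k$. Since a proper algebraic subset has measure zero, we obtain the following.

\begin{cor}
Let $k$ be sufficiently large. Put independent Haar-random projectors of rank $r$ on the windows of length $k$ of a half-infinite line of qubits. If $r\le 2^k(k-1)^{k-1}/k^k$, then almost surely the Hamiltonian on the first $N$ qubits has a kernel of dimension $a_N>0$ for every $N$. Otherwise, almost surely this kernel is zero for all large $N$.
\end{cor}

Without any restriction on $k$, we lose at most $n-1$ ranks in part~(a). For qubits this is a single rank.

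\begin{theorem}[Theorem~\ref{allk}]\label{intro-allk}
For all $n,k\ge2$ and $r\le r_*-n+1$, we have $h_N=a_N$ for all $N$.
\end{theorem}

The proofs do not exhibit a chain of minimal dimension. We add one-sided relations at the left end of the chain, and specialize all relations at the first site only. The space then splits into $n$ summands of the same kind. Each of them is generic, so in the different summands we are free to specialize the \emph{same} later relations in different ways. This turns Problem~\ref{probl} into a packing problem on a tree. To solve the latter without loss, we need a lower bound for the distance from $r_*$ to the integers.

Two limitations should be stated. For $k<k_0(n)$ we prove only Theorem~\ref{intro-allk}, and we do not compute $k_0(n)$. Also, the argument needs the spaces $R_i$ to vary independently. It does not apply to translation-invariant chains, that is, to the generic graded algebras of Anick~\cite{an2}.

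Section~\ref{s-back} contains the necessary background. In section~\ref{s-crit}, we reduce both parts of the problem to combinatorics. Theorem~\ref{intro-allk} is proved in section~\ref{s-allk}. In section~\ref{s-large}, we refine the packing and prove Theorem~\ref{main}(a). Part~(b) is proved in section~\ref{s-frust}.

\section{Background}\label{s-back}

\subsection{The threshold}

Put $t_*=k/(n(k-1))$. The convex function $1-nt+r_*t^k$ vanishes at $t_*$ together with its derivative. Hence
\begin{equation}\label{double}
1+r_*t^k\ge nt\quad\text{for all }t>0,\text{ with equality at }t=t_* .
\end{equation}
Also $r_*\ge n^k/(ek)$, and $r_*\sim n^k/(ek)$ as $k\to\infty$.

We put $a_N=h_N=0$ for $N<0$. Then $a_0=1$ and $a_N=na_{N-1}-ra_{N-k}$ for $N\ge1$. If $r\le r_*$, then induction and~\eqref{double} give
$$
a_N\ge(n-rt_*^{k-1})a_{N-1}\ge a_{N-1}/t_*>0 .
$$

\subsection{Generic relations}

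We specify each $R_i$ by $r$ spanning vectors, which are allowed to be dependent. The choices of these vectors form an affine space. By semicontinuity of rank, the minimum of $\dim A_N$ is attained on a nonempty Zariski open subset, so allowing dependent vectors does not change $h_N$. In quantum satisfiability, this observation goes back to~\cite{lmss}. We will repeatedly use that finitely many nonempty open subsets of an affine space over $K$ have a common point.

\subsection{Strongly free relations}

Let $A'_j$ be the space attached to the last $j$ sites of the chain, and $A'_j=0$ for $j<0$. For $N\ge1$ there is an exact sequence
$$
R_1\otimes A'_{N-k}\longrightarrow V\otimes A'_{N-1}\longrightarrow A_N\longrightarrow0 .
$$
For generic relations it gives
\begin{equation}\label{lower}
h_N\ge nh_{N-1}-rh_{N-k}.
\end{equation}
As for graded algebras~\cite{an1}, one calls the relations \emph{strongly free} if the first map is injective for every subchain. So the equalities $h_N=a_N$ say that generic relations are strongly free.

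If $k$ divides $n$, there is a classical monomial example. Take the words whose first letter lies in a fixed set of $n/k$ letters and whose other letters lie outside it. There are $r_*$ such words, and they do not overlap, so they are strongly free~\cite{an1}. This construction is not available when $n<k$.

\section{A criterion for minimal dimension}\label{s-crit}

A \emph{state} $\sigma$ is a finite collection of \emph{tokens} $x$, each with a \emph{length} $\ell(x)\in\{0,\dots,k-1\}$. Tokens of equal length are interchangeable. A state is \emph{dead} if it has a token of length $0$, and \emph{live} otherwise. We write $\{0\}$ for the state consisting of a single token of length $0$.

Given $\sigma$, choose a chain on $N$ sites and a vector $u_x\in V^{\otimes\ell(x)}$ for every token. Let $h(\sigma,N)$ be the least possible dimension of the quotient of $A_N$ by the images of the spaces
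$$
u_x\otimes V^{\otimes(N-\ell(x))},\qquad x\in\sigma,\quad \ell(x)\le N .
$$
Again, this is the generic dimension. We have $h(\varnothing,N)=h_N$, and $h(\sigma,N)=0$ if $\sigma$ is dead.

\begin{defn}
An \emph{$r'$-move} from a live state $\sigma$ consists of adding $r'$ new tokens of length $k$, decreasing all lengths by one, and distributing the tokens among $n$ states $\sigma_1,\dots,\sigma_n$. These are called the \emph{children} of $\sigma$.
\end{defn}

\begin{lemma}\label{split}
(a) If $\sigma'\subset\sigma$, then
$$
h(\sigma,N)\le h(\sigma',N)\le h(\sigma,N)+\sum_{x\in\sigma\setminus\sigma'}h_{N-\ell(x)} .
$$

(b) For every $r'$-move with $r'\le r$ and every $N\ge1$,
$$
h(\sigma,N)\le\sum_{j=1}^nh(\sigma_j,N-1).
$$
\end{lemma}

\begin{proof}
(a) The first inequality is clear. For the second, choose data that are generic for $\sigma$ and for every final segment of the chain. The image of $u_x\otimes V^{\otimes(N-\ell(x))}$ in $A_N$ is a quotient of $A'_{N-\ell(x)}$. So omitting the token $x$ raises the dimension by at most $h_{N-\ell(x)}$.

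(b) Let $e_1,\dots,e_n$ be a basis of $V$. If a token $x$ is sent to $\sigma_j$, take its vector of the form $e_j\otimes u'_x$. Let $R_1$ be spanned by the vectors of the $r'$ new tokens. If $N<k$, there is no $R_1$, and the new tokens impose no relations in the children either.

The quotient is now a direct sum over $j$. The $j$th summand is the quotient of $A'_{N-1}$ defined by the vectors $u'_x$, $x\in\sigma_j$. It has dimension $h(\sigma_j,N-1)$ on a nonempty open subset of the affine space of all $u'_x$ and all spanning vectors of $R_2,R_3,\dots$. Choose a point common to these $n$ subsets.
\end{proof}

\begin{prop}\label{crit}
Let $\mathcal F$ be a nonempty set of live states. Suppose that from each $\sigma\in\mathcal F$ there is an $r'$-move, for some $r'\ge r$, every child of which equals $\{0\}$ or belongs to $\mathcal F$. Then $h_N=a_N$ for all $N$.
\end{prop}

\begin{proof}
Put $a(\sigma,N)=a_N-\sum_{x\in\sigma}a_{N-\ell(x)}$. Then $a(\{0\},N)=0$. By the recursion for $a_N$, every $r$-move satisfies
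$$
a(\sigma,N)=\sum_ja(\sigma_j,N-1)\qquad(N\ge1).
$$
We prove by induction on $N$ that $h_N=a_N$, and that $h(\sigma',N)\le a(\sigma',N)$ whenever $\sigma'\subset\sigma\in\mathcal F$. For $N=0$, all these numbers equal $1$.

Let $N\ge1$ and $\sigma\in\mathcal F$. Delete $r'-r$ of the new tokens from the given move. We get an $r$-move, every child of which equals $\{0\}$ or is contained in a member of $\mathcal F$. Lemma~\ref{split}(b) and the induction hypothesis give $h(\sigma,N)\le a(\sigma,N)$.

All lengths in $\sigma$ are positive, so $h_{N-\ell(x)}=a_{N-\ell(x)}$ for $x\in\sigma$. By Lemma~\ref{split}(a), the inequality passes to every $\sigma'\subset\sigma$. For $\sigma'=\varnothing$ it reads $h_N\le a_N$. The opposite inequality follows from~\eqref{lower}.
\end{proof}

Call a state $\sigma$ \emph{fatal} if $h(\sigma,N)=0$ for all large $N$. Lemma~\ref{split} also gives the following.

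\begin{cor}\label{fatal}
A dead state is fatal. A state containing a fatal state is fatal. If all children of some $r'$-move from $\sigma$ with $r'\le r$ are fatal, then $\sigma$ is fatal.
\end{cor}

Our moves are based on Graham's greedy rule for scheduling~\cite{gr}. Fix $0<t<1$ and put $q=nt$. The \emph{weight} of a token of length $\ell$ is $t^\ell$, and the weight $w(\sigma)$ of a state is the sum of the weights of its tokens. List the tokens in order of nondecreasing length. The \emph{load} of a token is the total weight of the tokens preceding it. Note that a nonzero load is at least the weight of the token itself.

To distribute tokens \emph{greedily} means to take them in this order, and to put each one, after shortening it, into a child of least current weight.

\begin{lemma}\label{greedy}
Suppose that an initial segment of the list is distributed greedily among $n$ empty children. Then a token of load $p$ acquires load at most $p/q$ in its child.
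\end{lemma}

\begin{proof}
After shortening, its predecessors have total weight $p/t$. The lightest child has at most $1/n$ of this weight.
\end{proof}

\section{Chains of arbitrary range}\label{s-allk}

\begin{theorem}\label{allk}
If $r\le r_*-n+1$, then $h_N=a_N$ for all $N$.
\end{theorem}

\begin{proof}
Since $r\ge1$, we have $r_*\ge n$. For $n=2$ this forces $k\ge5$. Take $t=t_*<1$, so that $q=k/(k-1)$, and put
$$
p_\ell=q^{\ell-k+1}(1-t^{k-1}).
$$
Let $\mathcal F$ consist of the live states of weight at most $1$ in which every token of length $\ell$ has load at most $p_\ell$. It contains $\varnothing$.

Let $\sigma\in\mathcal F$, and add $r$ new tokens. By~\eqref{double}, each of them has load at most
$$
1+(r-1)t^k\le nt-nt^k=p_k .
$$
Distribute all tokens greedily. By Lemma~\ref{greedy}, the bounds on the loads hold in the children. Since $p_\ell<1$ for $\ell<k$, no token follows a token of length $0$. So every dead child equals $\{0\}$.

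It remains to bound the weight of a nonempty live child. Let its last token have length $\ell$. If this token has load zero, the weight is $t^\ell<1$. Otherwise $t^\ell\le p_\ell$, and the weight is at most $f(\ell)=p_\ell+t^\ell$. The function $f$ is convex, and $f(k-1)=1$.

For $n\ge3$ it suffices to check that $f(1)\le1$. This is clear for $k=2$. For $k=3$ we have $t\le\frac12$ and $f(1)=t+\frac23(1-t^2)\le1$. For $k=4$ we have $t\le\frac49$ and $f(1)=t+\frac9{16}(1-t^3)<0.96$. For $k\ge5$ we have $f(1)\le\frac5{12}+(\frac45)^3<1$.

For $n=2$ and $k\ge5$ we have $p_1<q^{2-k}<t$, so $\ell\ge2$. Here $f(2)<0.94$ for $k=5$, and $f(2)\le(\frac56)^3+(\frac35)^2<1$ for $k\ge6$.

Thus all live children lie in $\mathcal F$, and Proposition~\ref{crit} applies.
\end{proof}

\section{Chains of large range}\label{s-large}

From now on $n$ is fixed and $k$ is sufficiently large in terms of $n$. All limits are taken as $k\to\infty$, and implied constants may depend on $n$.

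The loss of $n-1$ relations in Theorem~\ref{allk} arises because the greedy rule balances the children only up to one token. We will balance them much more precisely by exchanging tokens of different lengths.

\subsection{Two approximation lemmas}

The first lemma tells us what precision is needed. Its proof is the classical method of Pad\'e approximation to a binomial function; compare Beukers~\cite{be}.

\begin{lemma}\label{gap}
The distance from $r_*$ to the nearest integer is at least $\delta:=k^{-k/40}$.
\end{lemma}

\begin{proof}
Put $\theta=(1-1/k)^{k-1}$, so that $kr_*=n^k\theta$. Let $m=\lfloor k/100\rfloor$ and $f(y)=(y-k+1)^m(k-y)^m$, and put
$$
J=\int_{k-1}^ky^{k-m-2}f(y)\,dy,\qquad
\Pi=\frac{(k-m-1)(k-m)\cdots(k+m-1)}{(m!)^2}.
$$
At both endpoints, $f^{(j)}=0$ for $j<m$, and $f^{(m+i)}=\pm(m+i)!\binom mi$ for $0\le i\le m$. Repeated integration by parts shows that the endpoint $y$ contributes to $\Pi J$ the amount
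$$
y^{k-1}\sum_{i=0}^m\pm\binom{m+i}{i}\binom{k+m-1}{m-i}y^i .
$$
Therefore
$$
\lambda:=\Pi J/k^{k-1}=A-B\theta
$$
for some integers $A,B$ with $|B|\le k^me^{O(k)}$.

By Stirling's formula, $\log\Pi=O(k)$. Since $\int_{k-1}^k f=(m!)^2/(2m+1)!$, we also have $\log J=(k-m)\log k+O(k)$. Hence $\log\lambda=-m\log k+O(k)$, and in particular $0<n^k\lambda<1/2$. For every integer $s$,
$$
Bk(r_*-s)=(An^k-Bks)-n^k\lambda .
$$
The expression in parentheses on the right is an integer, so $|B|\,k\,|r_*-s|\ge n^k\lambda$. Thus $|r_*-s|\ge k^{-2m}e^{-O(k)}\ge\delta$.
\end{proof}

Put
$$
b=\lfloor k/20\rfloor,\qquad q_0=1+\frac{0.8}{k},\qquad
I=\Bigl\{t:\ q_0\le nt\le1+\frac2k\Bigr\}.
$$
Then $t_*\in I$. For $t\in I$ we have $t\le0.51$, and $n^{-j}\le t^j\le e^2n^{-j}$ for $0\le j\le k$. All estimates below are uniform in $t\in I$.

\begin{lemma}\label{fine}
Let $t\in I$ and $|\xi|\le t^{k-b}$. There are integers $z_1,\dots,z_b$ with $|z_j|\le k^2(n+1)^b$ such that
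$$
\Bigl|\xi-\sum_{j=1}^bz_jt^{k-j}\Bigr|\le\frac{\delta\,t^{k-1}}{2n^2}.
$$
\end{lemma}

\begin{proof}
Put $u=1/t$ and $v=n-u$. Then $1/k\le v\le2n/k<1$ and $|\xi|/t^{k-1}\le n^b$. Taking integer parts successively, we find integers $\beta_i$, with $|\beta_0|\le n^b$ and $0\le\beta_i\le k$ for $i\ge1$, such that
$$
0\le\xi/t^{k-1}-\sum_{i=0}^{b-1}\beta_iv^i<v^{b-1}.
$$
Define the $z_j$ by the polynomial identity $\sum_i\beta_i(n-X)^i=\sum_jz_jX^{j-1}$. Then $|z_j|\le n^b+bk(n+1)^b\le k^2(n+1)^b$. Finally, $t^{k-1}u^{j-1}=t^{k-j}$, and
$$
v^{b-1}\le k^{-k/20}e^{O(k)}\le\delta/(2n^2).\qedhere
$$
\end{proof}

\subsection{Regular states}

Put
$$
\rho_j=nk^2(n+1)^b(2n)^{b-j}\quad(0\le j\le b),\qquad
\pi_\ell=(1+k^{-2})\,q_0^{\,\ell-k+b}.
$$
Since $\rho_0\le k^2n^{4b+1}$, we have
\begin{equation}\label{rho}
2b\rho_0t^{k-b}\le k^{-2},\qquad \rho_0\le t^{-k}/(2k),\qquad\rho_0\le r_* .
\end{equation}
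Moreover,
\begin{equation}\label{pi}
\pi_1,\pi_2\to e^{-0.76}<0.47,\qquad
\pi_{\lfloor k/2\rfloor}\to e^{-0.36}<0.7,\qquad
\pi_{k-b-1}=1-\frac{0.8}k+O(k^{-2}).
\end{equation}

\begin{defn}
Let $t\in I$. A live state $\sigma$ is \emph{$t$-regular} if the following hold for the weights defined by $t$:

(R1) $|w(\sigma)-1|\le k^{-2}$;

(R2) for $1\le j\le b$, there are at least $\rho_j$ tokens of length $k-j$;

(R3) every token of length $\ell\le k-b$ has load at most $\pi_\ell$.
\end{defn}

Condition (R2) provides the tokens needed for exchanges, and (R3) keeps the heavy tokens apart. For $\ell=k-b$, condition (R3) follows from (R1).

\begin{lemma}\label{short}
Let $2\le l<k-b$. Suppose that in a live state every token of length $\ell\le l$ has load at most $\pi_\ell$. Then these tokens have total weight at most $\max(0.94,\ \pi_l+t^l)$.
\end{lemma}

\begin{proof}
Let the last of them have length $\ell$. If $\ell=1$, then either its load is zero and the total is $t$, or $t\le\pi_1$ and the total is at most $2\pi_1\le0.94$. If $\ell\ge2$, the total is at most $\pi_\ell+t^\ell$. This is a convex function of $\ell$, and its value at $2$ is less than $0.94$.
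\end{proof}

\begin{prop}\label{balance}
Let $\sigma$ be $t$-regular, and let $r'$ be an integer such that
$$
W:=\frac{w(\sigma)+r't^k}{t}\quad\text{satisfies}\quad|W-n|\le2t^{k-1}.
$$
Then $r'>0$, and there is an $r'$-move from $\sigma$ with the following properties. Every dead child equals $\{0\}$. The number $m$ of live children is positive. Every live child $\sigma_i$ is $t$-regular, and
$$
\Bigl|w(\sigma_i)-1-\frac{W-n}m\Bigr|\le\frac{\delta\,t^{k-1}}{2n}.
$$
\end{prop}

\begin{proof}
We have $r't^k\ge nt-w(\sigma)-2t^k\ge1/(2k)$, so $r'\ge\rho_0$ by~\eqref{rho}. The total weight to be distributed among the children is $W$.

\emph{Step 1.} Distribute greedily the tokens of $\sigma$ of length at most $k-b$. By Lemma~\ref{greedy} and $nt\ge q_0$, a token of new length $\ell\le k-b-1$ acquires load at most $\pi_\ell<1$. So the dead children equal $\{0\}$. They will receive nothing more.

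Their number $d$ is the number of tokens of length $1$ in $\sigma$. By (R3), $(d-1)t<1/2$. Hence $d<1+n/2\le n$, and $m=n-d\ge1$. The final average weight of the live children will be
$$
\mu=\frac{W-d}m=1+\frac{W-n}m,\qquad|\mu-1|\le2t^{k-1}.
$$
At present each of them has weight at most $1-1/(2k)$, by Lemma~\ref{short} and~\eqref{pi}.

\emph{Step 2.} The remaining tokens have new lengths $k-j$ with $1\le j\le b$. By (R2) and $r'\ge\rho_0$, at least $\rho_{j-1}=2n\rho_j$ of them have new length $k-j$. Give $2\rho_j$ of these to each live child. By~\eqref{rho}, every live child still has weight at most $1-1/(2k)+k^{-2}<\mu$.

\emph{Step 3.} Put the other tokens, one at a time, into a live child of least current weight. At the end the heaviest live child has weight at least $\mu$, so it has received a token in this step. It was the lightest one just before it received its last token, and that token weighs at most $t^{k-b}$. Hence all live children now have weights within $t^{k-b}$ of one another, and so of $\mu$.

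\emph{Step 4.} Fix one live child. For each of the other live children $\sigma_i$, apply Lemma~\ref{fine} to $\xi=\mu-w(\sigma_i)$. For every $j$, transfer $z_j$ tokens of length $k-j$ from the fixed child to $\sigma_i$, or $-z_j$ tokens in the other direction if $z_j<0$.

In total, a child gives away at most $(n-1)k^2(n+1)^b\le\rho_j$ tokens of length $k-j$. By Step~2, all transfers are possible and (R2) holds afterwards. The children other than the fixed one now have weights within $\delta t^{k-1}/(2n^2)$ of $\mu$. As the average is $\mu$, the weight of the fixed child is within $\delta t^{k-1}/(2n)$ of $\mu$.

This proves the required estimate, and also (R1). Condition (R3) for $\ell<k-b$ was obtained in Step~1, and the later steps involve only longer tokens.
\end{proof}

\subsection{Below the threshold}

\begin{theorem}\label{below}
If $k$ is sufficiently large and $r\le r_*$, then $h_N=a_N$ for all $N$.
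\end{theorem}

\begin{proof}
Take $t=t_*$, and let $\mathcal F$ be the set of $t$-regular states of weight at most $1$. To see that it is nonempty, take $\rho_j$ tokens of length $k-j$ for $1\le j\le b$, and then add tokens of length $k-1$ as long as the weight stays at most $1$.

By Lemma~\ref{gap}, $r\le r_*-\delta$. For $\sigma\in\mathcal F$, equation~\eqref{double} gives
$$
\frac{w(\sigma)+rt^k}t\le n-\delta t^{k-1}.
$$
Let $r'\ge r$ be the largest integer that satisfies this inequality in place of $r$. Then Proposition~\ref{balance} applies. Every live child is $t$-regular and has weight at most
$$
1-\frac{\delta t^{k-1}}n+\frac{\delta t^{k-1}}{2n}<1 .
$$
The theorem follows from Proposition~\ref{crit}.
\end{proof}

\section{Frustration above the threshold}\label{s-frust}

We must show that the empty state is fatal when $r>r_*$. Since $h_N$ does not increase with $r$, we may assume throughout this section that $r=\lfloor r_*\rfloor+1$. The plan is to keep the weight at least $1$ while slowly lowering $t$ to $1/n$. We work backwards from the end of this process. The first lemma uses the packing argument familiar from Kraft's inequality.

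\begin{lemma}\label{kraft}
A state with $\sum_xn^{-\ell(x)}\ge1$ is fatal.
\end{lemma}

\begin{proof}
When numbers of the form $n^{-\ell}$, $\ell\ge0$, are added in nonincreasing order, every partial sum is a multiple of the next term. So the sums cannot pass $1$ without being equal to $1$.

We may assume that the state is live. After shortening, its old tokens have $\sum n^{-\ell}\ge n$. Hence they contain $n$ disjoint collections, each with sum exactly $1$. These collections are fatal, by induction on the greatest length. Apply Corollary~\ref{fatal}.
\end{proof}

Put $L=\lceil\sqrt k\,\rceil$ and $q_1=1+0.9/k$. For $1\le q\le q_1$, define modified weights
$$
s_\ell(q)=n^{-\ell}q^{\max(\ell-L,\,0)},\qquad S_q(\sigma)=\sum_{x\in\sigma}s_{\ell(x)}(q).
$$

\begin{lemma}\label{endphase}
If $1\le q\le q_1$ and $S_q(\sigma)\ge1$, then $\sigma$ is fatal.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is live. Write $q=1+c/k$ with $0\le c\le0.9$. Since $r\ge n^k/(ek)$, we have, uniformly in $c$,
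$$
1+rs_k(q)-q\ge\frac{e^{c-1}-c-o(1)}k\ge\frac1{300k}.
$$
Here we used $e^{c-1}-c\ge e^{-0.1}-0.9>0.004$. Put $\varepsilon=1/(800k)$. As $s_{\ell-1}\ge(n/q)s_\ell$, the tokens to be distributed in an $r$-move have total modified weight at least
$$
(n/q)(1+rs_k)\ge n(1+2\varepsilon).
$$

Take these tokens in order of nondecreasing length, and fill the children one after another. Close a child as soon as one of the following happens:

(i) all its tokens have length at most $L$, and its modified weight equals $1$;

(ii) its modified weight is at least $1+\varepsilon$.

\noindent As in Lemma~\ref{kraft}, tokens of length at most $L$ cannot take the weight past $1$ without producing case~(i). So in case~(ii) the last token has length greater than $L$, and modified weight at most $n^{-L}\le\varepsilon$. Thus a child uses at most $1+2\varepsilon$ of the total, and all $n$ children get closed. Distribute the rest arbitrarily.

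The children of type~(i) are fatal by Lemma~\ref{kraft}. Those of type~(ii) satisfy $S_{q'}\ge1$ for $q'=\max(1,\,q(1+\varepsilon)^{-1/k})$. Finitely many replacements $q\mapsto q'$ lead to $q=1$, where Lemma~\ref{kraft} applies. Induction on their number completes the proof.
\end{proof}

\begin{lemma}\label{middle}
For every $t\in I$, a $t$-regular state of weight at least $1$ is fatal.
\end{lemma}

\begin{proof}
Let $\sigma$ be such a state. First let $t=q_0/n$, the left endpoint of $I$. By Lemma~\ref{short} and~\eqref{pi}, the tokens of length at most $k/2$ weigh at most $0.94$. So the longer tokens weigh at least $0.06$. The ratio $s_\ell(q_1)/t^\ell$ is at least $q_0^{-L}=1-o(1)$ for all $\ell$, and at least $e^{0.05}-o(1)\ge1.04$ for $\ell>k/2$. Therefore
$$
S_{q_1}(\sigma)\ge1+0.04\cdot0.06-o(1)>1,
$$
and $\sigma$ is fatal by Lemma~\ref{endphase}.

Now let $t\in I$ be arbitrary. By Lemma~\ref{gap}, $r\ge r_*+\delta$. Hence~\eqref{double} gives
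$$
\frac{w(\sigma)+rt^k}t\ge n+\delta t^{k-1}.
$$
Let $r'\le r$ be the least integer that satisfies this inequality in place of $r$, and apply Proposition~\ref{balance}. Every live child is $t$-regular and has weight at least
$$
1+\frac{\delta t^{k-1}}{2n}\ge1+\eta,\qquad\text{where }\eta=\tfrac12\delta n^{-k}.
$$

Put $t'=\max(q_0/n,\,t(1+\eta)^{-1/k})$. When $t$ is replaced by $t'$, no weight or load increases, and the weight of each live child remains at least $1$. So these children are $t'$-regular. Since $\eta$ does not depend on $t$, finitely many replacements $t\mapsto t'$ lead to the left endpoint of $I$. The lemma follows by induction on their number and Corollary~\ref{fatal}.
\end{proof}

\begin{theorem}\label{above}
If $k$ is sufficiently large and $r>r_*$, then $h_N=0$ for all large $N$.
\end{theorem}

\begin{proof}
For $0\le i\le k-b$, let $\sigma^{(i)}$ consist of $\lfloor r/n^j\rfloor$ tokens of length $k-j$ for each $1\le j\le i$. For $i<k-b$, dividing the tokens of each length as evenly as possible gives an $r$-move from $\sigma^{(i)}$ whose children all contain $\sigma^{(i+1)}$. Since $\sigma^{(0)}=\varnothing$, it suffices to show that $\sigma^{(k-b)}$ is fatal.

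Take $q=1+2/k$ and $t=q/n$. Summing a geometric progression, we obtain
\begin{equation}\label{start}
0\le C(1-q^{-i})-w(\sigma^{(i)})\le kt^b,\qquad\text{where }C=\frac{rt^k}{q-1}\to\frac e2 .
\end{equation}
In particular,
$$
w(\sigma^{(k-b)})\to\frac e2(1-e^{-1.9})>1.1,\qquad
w(\sigma^{(b)})\to\frac e2(1-e^{-0.1})<0.2 .
$$
Remove tokens from $\sigma^{(k-b)}$, shortest first, stopping just before the weight would fall below $1$. The resulting state $\sigma$ contains $\sigma^{(b)}$, and $1\le w(\sigma)\le1+t^b$. This gives (R1). Since $r\ge\rho_0$, we have $\lfloor r/n^j\rfloor\ge\rho_j$ for $j\le b$, which gives (R2).

Suppose that $\sigma$ has a token of length $k-j$ with $j\ge b$. Then $\sigma$ contains $\sigma^{(j-1)}$, all of whose tokens are longer. By~\eqref{start} and $C\ge1$, the load of our token is at most
$$
w(\sigma)-w(\sigma^{(j-1)})\le q^{1-j}+(k+1)t^b\le(1+k^{-2})\,q_0^{\,b-j}=\pi_{k-j}.
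$$
The last inequality holds because $q^{1-j}\le q_0^{b-j}$, $q_0^{b-j}\ge1/e$, and $t^b$ is exponentially small. So (R3) holds as well.

By Lemma~\ref{middle}, $\sigma$ is fatal, and hence so is $\sigma^{(k-b)}$.
\end{proof}

\end{document}
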